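\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\F{\mathbb F}
\newcommand\E{\mathbb E}
\newcommand\Prob{\mathbb P}
\newcommand\ep{\varepsilon}
\newcommand\ph{\varphi}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}

\title[Certificates for copositivity in size-independent degree]{Sum-of-squares certificates for copositivity in size-independent degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In 2023, Schweighofer and Vargas gave sum-of-squares certificates for two classes of copositive matrices: those of size five, and those that encode the stability number $\alpha$ of a graph. For the second class, Baek and Vargas have since shown that a multiplier of degree $2(\alpha-1)$ suffices, however large the graph is. We prove that this independence of the size holds for \emph{all} copositive matrices, provided the sum-of-squares multiplier may depend on the matrix. The degree is bounded by a function of the size $\kappa$ of the largest positive definite principal submatrix, which is $\alpha-1$ in the case of graphs. The size, the rank and the entries of the matrix play no role. The proof samples from a point with coordinates in a non-Archimedean field, and it does not give an explicit bound. We also show that the degree $2\kappa$ suggested by graphs is sufficient in general only for $\kappa\le1$.
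\end{abstract}
\maketitle

\section{Introduction}

Let $x=(x_1,\dots,x_n)$, $x^{\circ2}:=(x_1^2,\dots,x_n^2)$ and $[n]:=\{1,\dots,n\}$, and let $\Sigma\subseteq\R[x]$ be the cone of sums of squares. By Artin's solution of Hilbert's 17th problem \cite{art}, every nonnegative form lies in $\Sigma$ after multiplication by a suitable nonzero element of $\Sigma$. The degree of this multiplier can be bounded in terms of the degree and the number of variables \cite{lpr}. Already for quartics, it must in general grow with the number of variables \cite{bgp}. For positive definite forms, Reznick showed that a power of $\sum_ix_i^2$ can be used \cite{rez}.

A real symmetric matrix $M$ is \emph{copositive} if $q_M:=x^TMx$ is nonnegative on $\R^n_{\ge0}$, that is, if the even quartic $q_M(x^{\circ2})$ is nonnegative. Parrilo \cite{par} and de Klerk and Pasechnik \cite{kp} proposed to certify this by
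\begin{equation}\label{rez}
\Big(\sum_{i=1}^nx_i^2\Big)^rq_M(x^{\circ2})\in\Sigma.
\end{equation}
The main examples are the \emph{graph matrices} $M_G:=\alpha(G)(I+A_G)-J$, where $A_G$ is the adjacency matrix of a nonempty graph $G$, $\alpha(G)$ is its stability number and $J$ is the all ones matrix. The $5$-cycle gives the \emph{Horn matrix} $H$, with $H_{ii}=H_{i,i\pm1}=1$ and $H_{i,i\pm2}=-1$ (indices modulo $5$).

\begin{thm}[Schweighofer and Vargas \cite{sv}]\label{thm-sv}
If $M$ is a copositive matrix of size $5$ or a graph matrix, then \eqref{rez} holds for some $r$.
\end{thm}

The second half of this theorem was recently made uniform in the size, as conjectured in \cite{kp}.

\begin{thm}[Baek and Vargas \cite{bv}]\label{thm-bv}
For $M=M_G$, \eqref{rez} holds with $r=\alpha(G)-1$.
\end{thm}

With the multiplier in \eqref{rez}, neither theorem extends to all copositive matrices. From size $6$ on there may be no valid $r$ \cite{lv}, and even for the positive diagonal scalings of $H$ the least valid $r$ is unbounded \cite{ddgh}. We therefore let the multiplier vary, as in Artin's theorem. Let $T$ be the set of finite sums of polynomials $x^\beta g^2$, where $x^\beta$ is a monomial and $g\in\R[x]$. Averaging over sign changes shows that $p\in T$ if and only if $p(x^{\circ2})\in\Sigma$.

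\begin{df}
A \emph{multiplier} for $M$ is a nonzero form $p\in T$ with $pq_M\in T$. We write $d(M)$ for the least degree of a multiplier, and $\kappa(M)$ for the largest size of a positive definite principal submatrix of $M$.
\end{df}

Variable multipliers with nonnegative coefficients were introduced by Vargas, Vera and Dickinson \cite{vvd}, who deduced from \cite{ddgh} that degree $1$ suffices in size $5$. Baek and Vargas \cite{bv} constructed such multipliers for the \emph{Hoffman--Pereira matrices}, that is, the copositive matrices with unit diagonal and entries in $\{-1,0,1\}$.

\subsection*{A degree bound for all copositive matrices.}
An edge of $G$ gives a singular principal submatrix of $M_G$, and a stable set $S$ gives $\alpha(G)I-J$, which is positive definite exactly when $|S|<\alpha(G)$. Hence $\kappa(M_G)=\alpha(G)-1$, and Theorem \ref{thm-bv} implies
\begin{equation}\label{naive}
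d(M)\le\kappa(M)
\end{equation}
for graph matrices. Our main result is that $\kappa$ controls the degree without any assumption on the shape of the matrix.

\begin{thm}\label{main}
For every $k\ge0$, the number
\[f(k):=\sup\{d(M)\mid M\text{ is copositive, of any size, and }\kappa(M)\le k\}\]
is finite. In other words, for each such $M$ there is a nonzero even form $g\in\Sigma$ of degree at most $2f(k)$ with $g\cdot(x^{\circ2})^TMx^{\circ2}\in\Sigma$.
\end{thm}

A bound on $\kappa$ does not bound the rank, as the graph matrices of complements of long cycles show. So the theorem concerns forms in arbitrarily many essential variables. It applies to every standard quadratic program, and in particular to weighted graphs.

\begin{cor}
Let $Q$ be a symmetric matrix and let $\lambda$ be the minimum of $x^TQx$ on the standard simplex. Let $k$ be the largest size of a set $S$ with $Q_{ii}+Q_{ll}>2Q_{il}$ for all distinct $i,l\in S$. Then $d(Q-\lambda J)\le f(k)$.
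\end{cor}

Indeed, the index set of a positive definite principal submatrix of $Q-\lambda J$ is such a set $S$. For a graph with weights $w_i>0$, take $Q_{il}=\frac12(1/w_i+1/w_l)$ if $i$ and $l$ are equal or adjacent, and $Q_{il}=0$ otherwise. Then $1/\lambda$ is the weighted stability number \cite{ghpr}, and $k=\alpha(G)$ whatever the weights are.

\subsection*{The failure of the bound for graphs.}
The natural guess is that \eqref{naive} holds for all copositive matrices. Our second result disproves this.

\begin{thm}\label{lower}
We have $f(0)=0$ and $f(1)=1$. For every $k\ge2$, there is a Hoffman--Pereira matrix $M$ with $\kappa(M)=k$ and $d(M)\ge k+1$. In particular, $f(k)\ge k+1$.
\end{thm}

We do not determine the growth of $f$. The proof of Theorem \ref{main} is by contradiction and gives no explicit bound, and we leave open whether $f(k)=O(k)$.

\subsection*{Overview.}
Section \ref{sec:review} collects elementary facts. In Section \ref{sec:field}, Artin's method turns a sequence of counterexamples into one point $x$ over a real closed field with $q_M(x)<0$. We then treat $x$ as a measure, in the spirit of the pseudo-distributions of \cite{bks}. In Section \ref{sec:mix}, we write multiples of $x$ as averages of nonnegative real vectors. We call such averages \emph{mixtures} and show that each has a \emph{rank}, which is at most $k$. In Section \ref{sec:main}, we cancel the dominant part of a mixture of maximal rank and reach a contradiction at the next, infinitesimally smaller, scale. Section \ref{sec:lower} proves Theorem \ref{lower} and depends only on Section \ref{sec:review}.

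\section{Review of multipliers and copositive matrices}\label{sec:review}

The elements of $T$ of bounded degree form a closed cone, because this holds for $\Sigma$. Since elements of $T$ are nonnegative on the orthant, their lowest-order terms (in the total degree or in one variable) cannot cancel in a sum. So $T$ is closed under passing to lowest-order terms.

\begin{lem}\label{restrict}
\begin{enumerate}[(a)]
\item If $0\ne p\in T$ and $pq_M\in T$, then $d(M)\le\deg p$.
\item Let $p$ be a multiplier for $M$, let $M_0\ne0$ be a principal submatrix, and let $p_0$ arise from $p$ by setting the other variables to zero. If $p_0\ne0$, then $p_0$ is a multiplier for $M_0$. If $p_0=0$, then $d(M_0)<\deg p$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), take the terms of lowest degree. The first claim of (b) is clear. For the second, take lowest-order terms in each of the other variables in turn, and then set these variables to $1$.
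\end{proof}

For a matrix $F$, we write $F(a,b):=a^TFb$, and $|F|$ for the matrix of absolute values. For the copositive matrix $M$ under consideration, we put
\[B(a,b):=M(a,b),\qquad\|a\|:=B(a,a)^{1/2}\quad(a\ge0).\]
Copositivity on the cone spanned by $a$ and $b$ gives
\begin{equation}\label{cs}
B(a,b)\ge-\|a\|\,\|b\|\qquad(a,b\ge0).
\end{equation}
The matrix is \emph{strictly} copositive if $\|a\|>0$ for $0\ne a\ge0$. Both parts of the next lemma use the support reduction argument of Motzkin and Straus \cite{ms}. Part (a) is known, see \cite{hp}.

\begin{lem}\label{sparse}
\begin{enumerate}[(a)]
\item A copositive matrix with unit diagonal stays copositive when its entries above $1$ are lowered to $1$.
\item If $M$ is strictly copositive, every $a\ge0$ is a finite sum of vectors $a_c\ge0$ with at most $\kappa(M)$ nonzero entries such that $\sum_c\|a_c\|\le\|a\|$.
\end{enumerate}
\end{lem}

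\begin{proof}
(a) Minimize the new form on the simplex, choosing a minimizer with minimal support. If two indices $i\ne l$ of the support had the new entry $1$, the form would be affine along $e_i-e_l$ and the support could be reduced. So the old and new matrices agree on the support.

(b) Suppose $M$ is not positive definite on the support of $a$. Choose $w\ne0$ supported there with $B(w,w)\le0$. It has entries of both signs, so $a+\R w$ meets the orthant in a segment whose endpoints have smaller support. On this segment $\|\cdot\|$ is concave. Conclude by induction.
\end{proof}

The last lemma is a version of the positivity behind the Wachspress--Warren coordinates of a polytope \cite{war}. For a real $j\times j$ matrix $C$, let $\gamma(C)$ be $|\det C|$ times the standard Gaussian measure of the cone $C\R^j_{\ge0}$.

\begin{lem}\label{wach}
Let $C$ be a real $j\times(j+1)$ matrix, and let $C_i$ arise by deleting column $i$. If $C_i$ is invertible, let $h_i\in\ker C$ have $i$-th entry $1$. Then $\sum_i\gamma(C_i)h_i\ge0$, where the sum is over these $i$.
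\end{lem}

\begin{proof}
We may assume that $C$ has rank $j$. By Cramer's rule, $\ker C=\R g$ with $|g_i|=|\det C_i|$. The sum equals $\lambda g$, where $\lambda$ is the Gaussian average over $w$ of
\[\sum_i\operatorname{sign}(g_i)\,\mathbf 1[w\in C_i\R^j_{\ge0}].\]
If $g\ge0$ or $g\le0$, we are done. Otherwise the line $\{y\mid Cy=w\}$, oriented by $g$, meets the orthant in a compact, possibly empty, segment. For almost all $w$, no point of the line has two zero coordinates. The index $i$ contributes $+1$ if $y_i=0$ at the first endpoint, $-1$ if $y_i=0$ at the second, and $0$ otherwise. Hence $\lambda=0$.
\end{proof}

\section{Sampling from a point over a real closed field}\label{sec:field}

It suffices to prove Theorem \ref{main} for strictly copositive matrices. Indeed, if a principal submatrix of $M+\ep J$ is positive definite for arbitrarily small $\ep>0$, then the corresponding submatrix of $M$ is positive semidefinite of corank at most $1$. So $\kappa(M+\ep J)\le\kappa(M)+1$ for small $\ep$. Multipliers of bounded degree for the matrices $M+\ep J$, scaled to have coefficient norm $1$, accumulate at a multiplier for $M$.

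From now until the end of Section \ref{sec:main}, we assume for contradiction that there are strictly copositive matrices $M^{(\iota)}$, $\iota\in\N$, with $\kappa(M^{(\iota)})\le k$ and $d(M^{(\iota)})>\iota$.

Fix a nonprincipal ultrafilter on $\N$. An \emph{internal} finite set, function, matrix or polynomial is a sequence of such objects indexed by $\iota$, taken up to equality for almost all $\iota$. We suppress $\iota$, so that $M$, $n$ and $x$ are internal. A \emph{constant} is a real number that does not depend on $\iota$, and \emph{bounded} means bounded by a constant.

Let $A$ be the ring of internal polynomials of bounded degree. It is an integral domain. The quotients of internal elements of $T$ of bounded degree form a preordering of its fraction field. By Lemma \ref{restrict}(a), this preordering does not contain $q_M$. By Artin--Schreier theory \cite[Chapter 1]{bcr}, there is therefore a real closed field $\F\supseteq A$ in which all these elements of $T$ are nonnegative and
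\begin{equation}\label{neg}
B(x,x)<0.
\end{equation}

For an internal finite set $\Omega$, let $A(\Omega)$ be the ring of internal families $(p_\omega)_{\omega\in\Omega}$ of polynomials of uniformly bounded degree. It contains all internal real functions on $\Omega$. Put $\F(\Omega):=\F\otimes_AA(\Omega)$. Summation over $\Omega$, or over one factor of a product set, extends $\F$-linearly.

\begin{df}
A \emph{measure} on $\Omega$ is a finite sum $y$ of elements $pg^2$, where $g\in\F(\Omega)$ and $p\in A(\Omega)$ takes values in $T$. For $\ph\in\F(\Omega)$, we write $\int\ph\,dy:=\sum_\Omega\ph y\in\F$. A \emph{law} is a measure of total mass $1$.
\end{df}

\begin{lem}
Every measure has nonnegative total mass.
\end{lem}

\begin{proof}
Write $g=\sum_{a=1}^mc_a\otimes g_a$. The quadratic form with matrix $(\sum_\Omega pg_ag_b)_{a,b}$ is nonnegative on $A^m$. Diagonalizing it over the fraction field of $A$ shows that it is nonnegative on $\F^m$, in particular at $(c_a)_a$.
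\end{proof}

Thus nonnegative internal functions and squares in $\F(\Omega)$ have nonnegative integrals. We can form products and disjoint unions of measures, condition a law on an internal event of positive probability, and append further random choices with internal transition probabilities. Fubini's theorem and the inequalities of Markov and Cauchy--Schwarz hold with their usual proofs.

We use the notation $\E$ and $\Prob$ for laws. \emph{Random} variables, matrices and events are always internal, and the number of independent samples is always a constant. For $a,b\in\F$, we write $a\lesssim b$ if $a\le Cb$ for some constant $C>0$, and $a\asymp b$ if $a\lesssim b\lesssim a$. We write $a=o(b)$ if $|a|\le\ep b$ for every constant $\ep>0$.

A random variable $X$ is \emph{negligible} if $\Prob(|X|>\ep)=o(1)$ for every constant $\ep>0$. For bounded $X$, this means $\E|X|=o(1)$. A random matrix of constant size has \emph{essential rank at most $r$} if its $(r+1)$-st singular value is negligible. Essential rank is subadditive.

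\begin{lem}\label{diag}
Let $\delta_1,\delta_2,\dots$ be identically distributed, and let $r$ be a constant such that $\operatorname{diag}(\delta_1,\dots,\delta_m)$ has essential rank at most $r$ for every $m$. Then $\delta_1$ is negligible.
\end{lem}

\begin{proof}
With probability $1-o(1)$, at most $r$ of $|\delta_1|,\dots,|\delta_m|$ exceed $\ep$. Hence $\Prob(|\delta_1|>\ep)\le r/m+o(1)$ for all $m$.
\end{proof}

\section{Mixtures and their rank}\label{sec:mix}

\begin{df}\label{def-mix}
A \emph{mixture} is a measure $y$ on a set $\Omega$ together with an internal map $g\colon\Omega\to\R^n_{\ge0}$ such that
\[\bar x:=\int g\,dy\in\F([n])\]
equals $tx$ for some $t\in\F$ with $t>0$, and the following conditions hold.
\begin{enumerate}[(a)]
\item The number of nonzero entries of $g(\omega)$ is bounded.
\item For every random entrywise nonnegative matrix $F$ with zero diagonal,
\[\E\int F(g,g)^{1/2}\,dy\lesssim(\E F(\bar x,\bar x))^{1/2}.\]
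\item For every random kernel $\Lambda\colon\Omega\times\Omega\to\R$ of bounded rank, there is a random $n\times n$ matrix $L$ of bounded rank with
\[\E|M-L|(\bar x,\bar x)\lesssim\E\iint|B(g(\omega),g(\omega'))-\Lambda(\omega,\omega')|\,dy(\omega)\,dy(\omega').\]
\end{enumerate}
Here $F$, $\Lambda$ and $L$ have laws of their own, independent of $y$.
\end{df}

Conditions (b) and (c) are used only in Proposition \ref{rank}. They pass the hypothesis $\kappa(M)\le k$ on from the coordinate vectors to the vectors $g(\omega)$.

Mixtures exist: take $\Omega=[n]$, $y_i=x_i$ and $g(i)=e_i$. For any mixture, \eqref{cs} and \eqref{neg} give $\int\|g\|\,dy>0$. We \emph{normalize} a mixture by discarding the zeros of $g$ and replacing $(y,g)$ by $(\|g\|y/\int\|g\|\,dy,\ g/\|g\|)$. This preserves (a)--(c). The result is a random vector $v\ge0$ with $\|v\|=1$ whose mean is a positive multiple of $x$.

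For the rest of this section we fix such a $v$. A \emph{sample} is an independent copy of $v$. For samples $v,v'$, put
\[K(v,v'):=\min(B(v,v'),2)\in[-1,2],\qquad\beta:=\E(B-K)(v,v').\]
For tuples $R,S$ of samples, let $K_{R,S}:=(K(r,s))_{r\in R,s\in S}$. We write $R+r$ for $R$ with $r$ appended. The first lemma is the sampling argument behind P\'olya's theorem for quadratic forms, as in \cite{bk}.

\begin{lem}\label{polya}
We have $\beta=o(1)$. Let $z$ be the mean of $N$ samples, and let $r$ be an independent sample of any normalized mixture. Then $\E\|z\|^2\le1/N$ and $\E|B(r,z)|\le2/\sqrt N$.
\end{lem}

\begin{proof}
By \eqref{neg}, $\E B(v,v')<0$ and $\E B(r,z)<0$. The first inequality gives $\E\|z\|^2\le1/N$. By \eqref{cs}, $|B(r,z)|\le B(r,z)+2\|z\|$, which gives the last claim. By Lemma \ref{sparse}(a), the matrix of values of $K$ on $N$ samples is copositive. Summing its entries yields $\E K(v,v')\ge-1/(N-1)$, so $\beta\le1/(N-1)$ for all $N\ge2$.
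\end{proof}

If $v$ has $\sigma(v)$ nonzero entries $v(i)$, we call the vectors $\sigma(v)v(i)e_i$ its \emph{components}. Their average is $v$. Let the constant $\sigma$ bound $\sigma(v)$. A \emph{random component} is a uniformly chosen component of a sample.

\begin{lem}\label{psd}
Let $u_1,\dots,u_m$ be independent random components. Then the negative part of the least eigenvalue of $(B(u_a,u_b))_{a,b}$ is negligible.
\end{lem}

\begin{proof}
Take $N$ samples and list all their components. Their mean $z$ is a convex combination of this list, with the weight $1/(N\sigma(v))$ on each component of the sample $v$. The Gram matrix of the list is strictly copositive and has $\kappa\le k$. By Lemma \ref{sparse}(b), the weight vector is an average of probability vectors $\lambda$, each supported on at most $k$ members of the list, whose barycenters $z_\lambda$ have average $z$ and average norm at most $\|z\|$.

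Draw $\lambda_1,\dots,\lambda_m$ independently from this average, and draw $u_a$ according to $\lambda_a$. With probability at least $1-m^2/N$, the $u_a$ come from distinct samples. Conditionally on this, they are independent random components.

Put $Z:=\sum_az_{\lambda_a}$. Given the $N$ samples, \eqref{cs} shows that $|B(z_{\lambda_a},z_{\lambda_b})|$ has mean at most $3\|z\|^2$ for $a\ne b$. Therefore
\[\E\|Z\|\le\sum_{a,b}\E|B(z_{\lambda_a},z_{\lambda_b})|^{1/2}\le2m^2\,\E\|z\|\le2m^2/\sqrt N.\]
Let $\delta>0$ be a constant. With probability at least $1-mk\delta$, we have $\lambda_a(u_a)\ge\delta$ for all $a$. In that case $Z\pm\delta\sum_aw_au_a\ge0$ for every Euclidean unit vector $w\in\R^m$. Adding the two resulting copositivity inequalities shows that the least eigenvalue is at least $-\|Z\|^2/\delta^2$. Now choose first $\delta$ small and then $N$ large.
\end{proof}

The next proof uses the maximal volume principle of low rank approximation \cite{gt}.

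\begin{lem}\label{comp}
Let $v_1,\dots,v_m$ be samples, $m\ge2$, and let $\ep>0$ be a constant. There is a random matrix $P$ of rank at most $k$ such that, with probability at least $1-\ep$,
\[|B(u,u')-P(u,u')|\le2\ep\]
for all components $u$ of $v_a$ and $u'$ of $v_b$ with $a\ne b$ or $u=u'$.
\end{lem}

\begin{proof}
Take a list of $N$ further independent random components. For a sublist $S$, let $D(S)$ be its Gram determinant, with $D(\emptyset)=1$. Among the sublists with positive definite Gram matrix, choose $S$ maximizing $D(S)/\ep^{|S|}$. Then $|S|\le k$. Let $\Pi$ be the $B$-orthogonal projection onto the span of $S$, and put $P(a,b):=B(\Pi a,\Pi b)$ and $Q:=M-P$.

Append two independent random components $u,u'$ to the list. By symmetry, with probability at least $1-2k/N$ some maximizer for the longer list avoids both. Then $S$ is also a maximizer for the longer list. By Lemma \ref{psd}, with probability $1-o(1)$ the Gram matrix of the longer list has no eigenvalue below $-\delta$, where $\delta:=\ep/(4k+3)$. Assume both events, and write $\Pi u=\sum_{s\in S}\alpha_ss$. Then
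\[-\delta\Big(1+\sum_s\alpha_s^2\Big)\le Q(u,u)=\frac{D(S+u)}{D(S)}\le\ep.\]
For $s\in S$, maximality also gives $D(S-s)/D(S)\le1/\ep$ and
\[\alpha_s^2+Q(u,u)\frac{D(S-s)}{D(S)}=\frac{D(S-s+u)}{D(S)}\le1.\]
Summing over $s$ yields $\sum_s\alpha_s^2\le k+\frac12(1+\sum_s\alpha_s^2)$, so $\sum_s\alpha_s^2\le2k+1$. The same holds for $u'$. Hence $|Q(u,u)|,|Q(u',u')|\le\ep$ and
\[Q(u\pm u',u\pm u')\ge-\delta(8k+6)=-2\ep,\]
which gives $|Q(u,u')|\le2\ep$.

A given component of a sample is chosen with probability at least $1/\sigma$. So the claimed inequalities fail with probability at most $m^2\sigma^2(2k/N+o(1))$. Take $N$ large.
\end{proof}

\begin{pro}\label{rank}
There is a largest $j$ such that $\E|\det K_{R,S}|\gtrsim1$ for independent $j$-tuples $R,S$ of samples. It satisfies $1\le j\le k$. For any samples $v_1,\dots,v_m$, the matrix $(K(v_a,v_b))_{a,b}$, including its diagonal, has essential rank at most $j$.
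\end{pro}

We call $j$ the \emph{rank} of the mixture.

\begin{proof}
The condition holds for $j=0$. Averaging over components in Lemma \ref{comp} and using $\beta=o(1)$, we see that $K_{R,S}$ has essential rank at most $k$ for independent tuples of any length. So $j$ exists and $j\le k$.

Condition $R,S$ on $|\det K_{R,S}|\ge c$, where the constant $c>0$ is so small that this event has probability $\gtrsim1$. The kernel $\Lambda(v,v'):=K_{v,S}K_{R,S}^{-1}K_{R,v'}$ has rank at most $j$, and
\[K(v,v')-\Lambda(v,v')=\frac{\det K_{R+v,S+v'}}{\det K_{R,S}}.\]
By the choice of $j$, we get $\E|B-\Lambda|(v,v')=o(1)$. It remains to prove that $\delta(v):=1-\Lambda(v,v)$ is negligible. This also excludes $j=0$.

By Definition \ref{def-mix}(c), there is a random matrix $L$, of rank at most a constant $r$, such that $\Phi:=M-L$ satisfies $\E|\Phi|(v,v')=o(1)$. For independent random components $u_a$, the values $\Phi(u_a,u_b)$ with $a\ne b$ are therefore negligible. By Lemma \ref{comp}, $(B(u_a,u_b))_{a,b}$ has essential rank at most $k$. So the diagonal matrix with entries $\Phi(u_a,u_a)$ has essential rank at most $k+r$, and these entries are negligible by Lemma \ref{diag}. Since $\sigma(v)\le\sigma$, the sum $\sum_i|\Phi_{ii}|v(i)^2$ is negligible.

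Definition \ref{def-mix}(b), applied to the off-diagonal part of $|\Phi|$, shows that the remaining terms of $\Phi(v,v)$ have a negligible sum as well. Thus all $\Phi(v_a,v_b)$ are negligible, and $(B(v_a,v_b))_{a,b}$ has essential rank at most $r$. Consequently $\operatorname{diag}(\delta(v_1),\dots,\delta(v_m))$ has essential rank at most $r+j$. Apply Lemma \ref{diag} once more.
\end{proof}

\section{Certifying copositivity in bounded degree}\label{sec:main}

Fix a normalized mixture $v$ whose rank $j$ is as large as possible, and let $\bar x=\E v$. Besides $\beta$, we use
\[\pi:=\E|\det K_{R+r,S+v}|,\qquad\xi(r):=\E_vK(r,v)\in\F(\Omega),\qquad\nu:=(\E\xi(r)^2)^{1/2},\]
where $R,S$ are $j$-tuples, all samples are independent, and $\E_v$ integrates over $v$ only. Then $\Delta:=\pi+\beta=o(1)$. Also $\nu=o(1)$, since Lemma \ref{polya} gives, for every $N$,
\[\nu^2\le2\,\E\Big|\frac1N\sum_{a=1}^NK(r,v_a)\Big|\le\frac4{\sqrt N}+2\beta.\]

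\subsection*{Short nonnegative vectors.}
We extend $K$ bilinearly to formal linear combinations of samples. For combinations with bounded coefficients, the expectation of $|B-K|$ is $\lesssim\beta$. If $K_{R,S}$ is invertible, put
\[h_{R,S}(v):=v-\sum_{s\in S}\alpha_s(v)\,s,\qquad\alpha(v):=K_{R,S}^{-1}K_{R,v}.\]
Then, for any sample $r$, whether new or already used,
\begin{equation}\label{schur}
K(r,h_{R,S}(v))=\frac{\det K_{R+r,S+v}}{\det K_{R,S}}.
\end{equation}
A \emph{noise term} is an expression $\E[\ph\,\xi(r)\,s]$, where $r$ and $s$ are two different samples and $\ph$ is a random variable with $|\ph|\le1$. Suppose that $\psi$ does not depend on $v$ and is a bounded multiple of $\det K_{R,S}$. Integrating first over $v$ gives
\begin{equation}\label{mean}
\E[\psi\,h_{R,S}(v)]=\E[\psi]\,\bar x+\text{a finite sum of noise terms}.
\end{equation}

For a $(j+1)$-tuple $U$, put
\[G(R,U):=\sum_{v\in U}\gamma(K_{R,U-v})\,h_{R,U-v}(v),\]
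omitting the singular terms. Its coefficients are bounded, and they are nonnegative by Lemma \ref{wach}. The number $a:=\E\gamma(K_{R,S})$ satisfies $a\asymp1$. Indeed, on bounded matrices, $\gamma$ is bounded away from zero wherever the determinant is.

Let $\theta$ consist of independent $j$-tuples $R$, $S$, and $R_s,S_s$ for each $s\in S$. Put
\[g_0:=\sum_{s\in S}G(R_s,S_s+s),\]
and let $\tau_s$ be the coefficient of $s$ in $g_0$. It equals $\gamma(K_{R_s,S_s})$ plus one term for each $v\in S_s$, and this term depends on $v$ only linearly through $K_{R_s,v}$. Integrating over these $v$ and using Cauchy--Schwarz, we get $|\E[\psi\tau_s]-a\,\E\psi|\lesssim\nu$ for every bounded $\psi$ that does not depend on $(R_s,S_s)$. Applying this for each $s$ in turn gives
\[\E\Big[|\det K_{R,S}|\prod_{s\in S}\tau_s\Big]=a^j\,\E|\det K_{R,S}|+o(1)\gtrsim1.\]
So there is a constant $c>0$ such that the event
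\[\mathcal E:=\{|\det K_{R,S}|\ge c\text{ and }\tau_s\ge c\text{ for all }s\in S\}\]
has probability $\gtrsim1$. For one more sample $v$, put
\[h=h_\theta(v):=\mathbf 1_{\mathcal E}\,h_{R,S}(v),\qquad g_1=g_1(\theta,v):=g_0+\ep h.\]
We fix the constant $\ep>0$ so small that all coefficients of $g_1$ are nonnegative. On $\mathcal E$, we then have $g_1\ge\ep v$. Put
\[\rho:=\E\|g_0\|+\E\|g_1\|,\qquad\eta:=\rho+\nu.\]

By \eqref{schur}, $K(g_i,g_i)$ is a bounded combination of minors of size $j+1$. These are negligible by Proposition \ref{rank}, so $\rho=o(1)$. Strict copositivity gives $\rho>0$. Hence
\begin{equation}\label{eta}
0<\eta=o(1).
\end{equation}
For a new sample $r$, \eqref{schur} also gives
\begin{equation}\label{fresh}
\E|B(r,g_i)|\lesssim\Delta\qquad(i=0,1).
\end{equation}

\subsection*{A mixture at the next scale.}
By \eqref{mean}, there are $a'\asymp1$ and a constant $m$ such that
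\[\E(g_0+g_1)=a'\bar x+\sum_{t=1}^m\E[\ph_t\,\xi(r_t)\,s_t].\]
To cancel the noise terms exactly, we use the weights
\[W_t^\pm:=\eta\pm\ph_t\xi(r_t)+\frac{\xi(r_t)^2}\eta=\frac1\eta\Big(\eta\pm\frac{\ph_t\xi(r_t)}2\Big)^2+\frac1\eta\Big(1-\frac{\ph_t^2}4\Big)\xi(r_t)^2.\]
The last expression shows that $W_t^\pm$ times a law is a measure. Let $(y,g)$ be the disjoint union of the following parts:
\begin{enumerate}[(i)]
\item for $i=0,1$, the law of $(\theta,v)$, with the vector $g_i$;
\item $\eta$ times the law of $v$, with the vector $v$;
\item for each $t$, $W_t^-$ times the law of $(\theta,v)$, with the vector $s_t$.
\end{enumerate}

\begin{lem}\label{new}
The pair $(y,g)$ is a mixture with $\int g\,dy=a''\bar x$, where $a''\asymp1$, and $\int\|g\|\,dy\asymp\eta$. Its normalization has rank $j$.
\end{lem}

\begin{proof}
Since $r_t$ and $s_t$ are independent, $\int g\,dy=a''\bar x$ with $a''=a'+\eta+m(\eta+\nu^2/\eta)\asymp1$. Each part in (iii) has mass at most $3\eta$, so $\int\|g\|\,dy\asymp\eta$. We now check Definition \ref{def-mix}. Condition (a) is clear.

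For (b), note that $g_i$ is a bounded combination of a constant number of samples $v_b$. Hence
\[\E F(g_i,g_i)^{1/2}\lesssim\sum_b\E F(v_b,v_b)^{1/2}+\sum_{b\ne b'}\E F(v_b,v_{b'})^{1/2}\lesssim(\E F(\bar x,\bar x))^{1/2},\]
by (b) for $v$ and Cauchy--Schwarz. Each of the other parts contributes at most $4\eta\,\E F(v,v)^{1/2}$. For (iii), this follows by replacing $W_t^-$ with $W_t^-+W_t^+$, which does not depend on $s_t$.

For (c), let $\Lambda$ be a random kernel of bounded rank for $(y,g)$. Take independent $(\theta,v)$ and $(\theta',v')$, both conditioned on $\mathcal E$, and mark the quantities belonging to the second by a prime. Then
\[B(h,h')=\ep^{-2}\sum_{i,l=0}^1(-1)^{i+l}B(g_i,g_l').\]
For fixed $\theta,\theta'$, the kernel $B(v,v')-B(h,h')$ in $(v,v')$ has rank at most $2j$. Replacing each $B(g_i,g_l')$ by the corresponding value of $\Lambda$ therefore gives a random kernel $\Lambda_0$ of bounded rank with
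\[\E|B-\Lambda_0|(v,v')\lesssim\E\iint|B-\Lambda|\,dy\,dy.\]
Now apply (c) for $v$.

In the normalization, part (ii) has probability $\asymp1$. So the rank is at least $j$, and it equals $j$ by maximality.
\end{proof}

With $(\theta,v)$ and $(\theta',v')$ independent, put $\mu:=\sum_{i,l=0}^1\E|B(g_i,g_l')|$. The first claim of Lemma \ref{polya}, applied to the new mixture, says that the positive part of $B(g,g')-2\|g\|\,\|g'\|$ has integral $o(\eta^2)$. Together with \eqref{cs}, this gives
\begin{equation}\label{mu}
\mu\le2\rho^2+o(\eta^2).
\end{equation}
The next lemma transfers this estimate back to the old mixture. It is the main technical step.

\begin{lem}\label{link}
We have $\Delta\lesssim\mu+\rho^2$.
\end{lem}

\begin{proof}
Since $\Delta=o(1)$, it suffices to prove
\[\text{(A)}\quad\pi\lesssim\mu+\beta\qquad\text{and}\qquad\text{(B)}\quad\beta\lesssim\mu+(\rho+\Delta)^2.\]

\textbf{Proof of (A).}
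The expression $\det K_{R,S}\det K_{S',R'}-\det K_{R,R'}\det K_{S',S}$ vanishes for matrices of rank at most $j$. So it is negligible by Proposition \ref{rank}. Hence there is a constant $c'>0$ such that the event
\[\mathcal E^*:=\{\theta,\theta'\in\mathcal E\text{ and }|\det K_{S,S'}|\ge c'\}\]
has probability $\gtrsim1$. On this event, consider
\[D(v,v'):=K(v,v')-K_{v,S'}K_{S,S'}^{-1}K_{S,v'}.\]
This bilinear expression vanishes if its first argument is in the span of $S$ or its second is in the span of $S'$. So $D(v,v')=D(h,h')$, and
\[|D(v,v')|\lesssim|K(h,h')|+X(v)Y(v'),\]
where $X(v):=\sum_{s\in S'}|K(s,h)|$ and $Y(v'):=\sum_{s\in S}|K(s,h')|$. Both $X$ and $Y$ are bounded, and both have expectation $\lesssim\pi$ by \eqref{schur}.

Take further samples $v_1,\dots,v_N$ and put $\mathcal G:=\mathcal E^*\cap\{\sum_bX(v_b)\le1\}$. Then $\Prob(\mathcal G)=\Prob(\mathcal E^*)-o(1)$. On $\mathcal G$, the sum $X(v)+\sum_bX(v_b)$ is at most a constant $C$ independent of $N$. The event that this sum is at most $C$ is symmetric in $v,v_1,\dots,v_N$, so
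\[\E[\mathbf 1_{\mathcal G}X(v)Y(v')]\le\frac C{N+1}\,\E Y(v')\lesssim\frac\pi N.\]
On $\mathcal G$, the kernel $K-D$ is bounded and has rank at most $j$. A minor of $K$ of size $j+1$ is thus bounded in absolute value by a constant times the sum of the corresponding values of $|D|$. Taking this minor on new samples, we obtain
\[\Prob(\mathcal G)\,\pi\lesssim\E[\mathbf 1_{\mathcal G}|D(v,v')|]\lesssim\mu+\beta+\pi/N,\]
with constants independent of $N$. For large $N$, this is (A).

\textbf{Proof of (B).}
Let $v,v'$ be samples, and let $\theta,\theta'$ be independent and conditioned on $\mathcal E$. Put $g':=g_1(\theta',v')$. Then $v-v'+g'/\ep\ge0$. Copositivity at this vector and \eqref{cs} give
\[B(v,v')\le1+\frac{B(v,g')}\ep+\frac{\|g'\|}\ep+\frac{\|g'\|^2}{2\ep^2}.\]
Moreover $B(v,g')=B(h,g')+\sum_{s\in S}\alpha_s(v)B(s,g')$, with $\alpha_s(v)$ bounded. Put
\[Z:=\|g'\|+\sum_{s\in S}|B(s,g')|.\]
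It follows that there is a constant $c''>0$ such that
\[Z\le c''\quad\Longrightarrow\quad(B-K)(v,v')\le|B(h,g')|/\ep.\]
The last quantity has expectation $\lesssim\mu$. The variable $Z$ does not depend on $v$, and $\E Z\lesssim\rho+\Delta$ by \eqref{fresh}.

Repeat this with $v$ and $v'$ exchanged and with two new copies of $\theta$. We get a variable $\tilde Z$ that is independent of $Z$. The outcomes with $\min(Z,\tilde Z)\le c''$ contribute $\lesssim\mu$ to $\beta$. The other outcomes have probability $\lesssim(\rho+\Delta)^2$. For them, we use
\[\ep^2B(v,v')\le B(g_1(\theta,v),g')+C'\]
with a constant $C'$. This holds because all coefficients are bounded and nonnegative, and $B\ge-1$ on samples. So these outcomes contribute $\lesssim\mu+(\rho+\Delta)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{mu} and Lemma \ref{link},
\begin{equation}\label{delta}
\Delta\lesssim\rho^2+o(\eta^2).
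\end{equation}
We show that both $\rho$ and $\nu$ are $o(\eta)$, which contradicts $\eta=\rho+\nu>0$.

Suppose that $\rho\gtrsim\eta$. Draw $j$-tuples $R,S$ and a sample $w$ from the normalization of $(y,g)$. Consider the event that $R$ and $S$ come from part (ii), that $|\det K_{R,S}|\ge c$, and that $w$ comes from part (i). It has probability $\gtrsim1$. For each $r$ in $R$ or $S$, the expectation of $|B(r,w)|$ over this event is $\lesssim\Delta/\eta$ by \eqref{fresh}, and this is $o(1)$ by \eqref{delta} and \eqref{eta}. Since $K(w,w)=1$, the minor $\det K_{R+w,S+w}$ differs negligibly from $\det K_{R,S}$ on this event. So it is not negligible. This contradicts Proposition \ref{rank}, because the new mixture has rank $j$. Hence $\rho=o(\eta)$, and \eqref{delta} gives $\Delta=o(\eta^2)$.

We return to samples of the old mixture. Expanding along the last column gives
\[\E_v\det K_{R+r,S+v}=\det K_{R,S}\;\xi(r)+\sum_{r_0\in R}\psi_{r_0}\,\xi(r_0),\]
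with bounded functions $\psi_{r_0}$ of $(R,S,r)$. Multiply by $\operatorname{sign}(\det K_{R,S})\,\xi(r)$ and take expectations. The left side is at most $2\pi$ in absolute value, and the first term on the right is $\asymp\nu^2$. So it remains to show that
\begin{equation}\label{last}
\E[\psi\,\xi(r)\,\xi(r_0)]=o(\eta^2)
\end{equation}
for bounded $\psi$. Write $\xi(r)=\xi^+-\xi^-$ with $\xi^\pm:=(\eta\pm\xi(r))^2/(4\eta)$. These weights depend only on $r$ and satisfy $\E\xi^\pm\le\eta$. Let $z$ be the mean of $N$ samples of the normalization of $(y,g)$. By Lemma \ref{new}, $\bar x=\lambda\,\E z$ with $\lambda\asymp\eta$, so
\[\xi(r_0)=\lambda\,\E_zB(r_0,z)-\E_v(B-K)(r_0,v).\]
Lemma \ref{polya} now gives $|\E[\psi\,\xi^\pm\,\xi(r_0)]|\lesssim\eta\,(\eta/\sqrt N+\beta)$, with a constant independent of $N$. This proves \eqref{last}. Hence $\nu^2=o(\eta^2)$, which completes the contradiction.
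\end{proof}

\section{Lower bounds on the degree of a multiplier}\label{sec:lower}

We use the following result of Laurent and Vargas \cite[Theorem 4]{lv}, in the form stated in \cite{sv}. It is given there for positive coefficients. The nonnegative case follows by adding $\ep\sum_ix_i$ and letting $\ep$ tend to zero.

\begin{lem}[Laurent and Vargas]\label{hornlin}
For $w_1,\dots,w_5\ge0$, we have $(\sum_iw_ix_i)q_H\in T$ if and only if $w_i\le w_{i-1}+w_{i+1}$ for all $i$ modulo $5$.
\end{lem}

\begin{pro}\label{plus}
We have $d(H)=1$, and $d(H\oplus M)=d(M)+1$ for every copositive $M$.
\end{pro}

\begin{proof}
The upper bounds follow from Lemma \ref{hornlin}, since a product of multipliers for the summands is a multiplier for the direct sum. Now let $p$ be a multiplier for $H\oplus M$, and write $q:=q_H(x)+q_M(y)$. We allow $M$ to be empty.

For $l$ modulo $5$, let $L_l$ be spanned by $e_l+e_{l+2}$ and $e_l+e_{l-2}$. Its orthogonal complement with respect to $H$ is $L_l^\perp=\{x\mid x_{l-1}=x_{l+1}=0\}$, which contains $L_l$. For $0\ne g\in\R[x,y]$, let $\delta_l(g)$ be the highest exponent of $t$ in
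\[g(ta+b+t^{-1}c,\,y)\]
for generic $a\in L_l$, $b\in L_l^\perp$ and $c\in\R^5$. Then $\delta_l$ is additive on products and $\delta_l(q)=0$. Moreover $\delta_l(x_i)$ is $-1$ for $i=l\pm1$ and $1$ otherwise, so $\sum_l\delta_l(x_i)=1$. The decomposition
\[\R^5=L_l\oplus(L_l^\perp\cap L_{l+1}^\perp)\oplus L_{l+1}\]
and the substitution $t\mapsto1/t$ show that $\delta_l(g)+\delta_{l+1}(g)\ge0$. Hence $\sum_l\delta_l(g)\ge0$.

For $(a,b,c)$ in a nonempty open set, the point $ta+b+t^{-1}c$ is positive for large $t$. So the leading terms in $t$ do not cancel in a sum of elements of $T$.

Suppose that $\delta_l(p)\le0$ for all $l$. Then every nonzero summand $x^\beta y^\gamma g^2$ in the representations of $p$ and $pq$ satisfies
\[0\ge\sum_l\delta_l(x^\beta y^\gamma g^2)\ge|\beta|.\]
So $\beta=0$, and $p$ and $pq$ are nonnegative for all $x\in\R^5$ and $y\ge0$. Since $H$ is not positive semidefinite, $q$ is negative on a nonempty open subset of this set. This forces $p=0$, a contradiction.

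Thus $\delta_l(p)\ge1$ for some $l$, and in particular $\deg p\ge1$. Substitute $x=\lambda(ta+b+t^{-1}c)$, with $\lambda>0$ and with $(a,b,c)$ generic in the open set above. Divide $p$ and $pq$ by $t^{\delta_l(p)}$ and let $t\to\infty$. Then divide by the lowest power of $\lambda$ in the limit of $p$, and let $\lambda\to0$. By closedness, we obtain a nonzero polynomial $p'(y)\in T$ with $p'q_M\in T$. It comes from terms of $p$ of positive degree in $x$, so $\deg p'<\deg p$. Apply Lemma \ref{restrict}(a).
\end{proof}

We also need the theorem of Hoffman and Pereira \cite{hp}. A symmetric matrix with unit diagonal and entries in $\{-1,0,1\}$ is copositive if and only if $M_{ia}=M_{al}=-1$ always implies $M_{il}=1$.

\begin{pro}\label{example}
There is a Hoffman--Pereira matrix $M$ with $\kappa(M)=2$ and $d(M)\ge3$.
\end{pro}

\begin{proof}
In this construction, all unspecified entries are $1$. To \emph{attach a block} to a set $W$ of indices means to add five new indices that carry a copy of $H$ and have the entry $0$ against $W$.

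If a block is attached to $W$, and $u\ge0$ is a zero of the quadratic form supported in $W$, then every multiplier $p$ vanishes at $u$ (compare \cite{lv}). Indeed, keep the variables $y$ of the block and substitute $u$ for all others. Then $p(u,y)q_H(y)\in T$. If $p(u,0)\ne0$, the terms of lowest degree give $q_H\in T$, contrary to $d(H)=1$.

Start with $H$ on $\{1,\dots,5\}$. Attach a block $Y$ to $\{1,3\}$ and a block $Y'$ to $\{2,4\}$, and call the resulting matrix of size $15$ $M_0$. To obtain $M$, treat each pair of distinct indices $i,l$ of $M_0$ as follows.
\begin{itemize}
\item If its entry is $-1$, attach a block to $\{i,l\}$.
\item If its entry is $1$, add a new index $a$ with $M_{ai}=M_{al}=-1$, and attach a block to $\{i,l,a\}$.
\end{itemize}
Two distinct indices that both have the entry $-1$ against a third have the entry $1$, so $M$ is copositive. In a positive definite principal submatrix, all off-diagonal entries are zero. The graph of zero entries has edges but no triangle, so $\kappa(M)=2$.

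We first show that $d(M_0)\ge2$. Otherwise $M_0$ has a linear multiplier. Its coefficients are nonnegative, and it vanishes at $e_1+e_3$ and $e_2+e_4$. Its restriction to $x_1,\dots,x_5$ is therefore a multiple of $x_5$, and so it is zero by Lemma \ref{hornlin}. Lemma \ref{restrict}(b) then gives $d(H)=0$, which is false.

Now suppose that $d(M)\le2$, and let $p$ be a quadratic multiplier for $M$. Write $p=P+N$, where $P$ is positive semidefinite and $N$ has nonnegative coefficients. Both vanish at the zeros $e_i+e_l$ and $e_i+e_l+2e_a$ belonging to the two kinds of pairs above. The zeros of the first kind span $\R^{15}$, so $P$ restricts to zero on the variables of $M_0$. Among these variables, $N$ can contain $x_ix_l$ only if $M_{il}=0$. The restriction of $p$ thus has the form
\[p_0=\sum_{l\in Y}(w_{1l}x_1+w_{3l}x_3)x_l+\sum_{l\in Y'}(w_{2l}x_2+w_{4l}x_4)x_l.\]
Fix $l\in Y\cup Y'$ and set the other variables of $Y\cup Y'$ to zero. The terms of order one in $x_l$ show that the coefficient of $x_l$, multiplied by $q_H$, lies in $T$. By Lemma \ref{hornlin}, this coefficient is zero. So $p_0=0$, and Lemma \ref{restrict}(b) gives $d(M_0)\le1$, a contradiction.
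\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
In a copositive matrix, a row with zero diagonal entry is nonnegative. This gives $f(0)=0$, and it lets us assume after a diagonal scaling that $M$ has unit diagonal. If $\kappa(M)\le1$, then every off-diagonal entry is $-1$ or at least $1$, and the entries $-1$ form no triangle. So $M$ is either nonnegative or entrywise at least a graph matrix $M_G$ with $\alpha(G)=2$. Theorem \ref{thm-bv} gives $d(M)\le1$, and $H$ shows that $f(1)=1$.

For $k\ge2$, take the direct sum of the matrix from Proposition \ref{example} and $k-2$ copies of $H$. It is a Hoffman--Pereira matrix with $\kappa=k$, and $d\ge k+1$ by Proposition \ref{plus}.
\end{proof}

\end{document}
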